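\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage[abbrev]{amsrefs}

\let\emptyset=\varnothing

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}

\title[Base partition via a fixed point]{Base partition for finitary and cofinitary matroids via a fixed point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
    Consider a family of matroids on a set~$E$ in which every member is finitary or cofinitary.
    Erde, Gollin, Jo\'o, Knappe and Pitz showed that if the matroids have pairwise disjoint bases, and also have bases whose union is~$E$, then they have bases that partition~$E$.
    We give a short proof of this theorem, in which the partition is read off from a fixed point of a monotone map on the subsets of~$E$.
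    The same argument also yields a later generalisation due to Jo\'o.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

\subsection{The main result}
Suppose that a connected graph has~$\lambda$ edge-disjoint spanning trees, and that its edges can also be covered by~$\lambda$ spanning trees.
Can its edge set be split into~$\lambda$ spanning trees?
For finite graphs one only has to count edges.
For infinite graphs, Erde, Gollin, Jo\'o, Knappe and Pitz gave a positive answer, first for infinite~$\lambda$ in~\cite{trees}, and then for all~$\lambda$ in~\cite{EGJKP}, where they deduced it from a theorem about matroids.

To state that theorem, let ${\mathcal{M} = (M_i \colon i \in K)}$ be a family of matroids on a set~$E$, with no restriction on the sizes of~$E$ and~$K$.
A choice ${(B_i \colon i \in K)}$ of one base~$B_i$ from each~$M_i$ is
\begin{itemize}
    \item a \emph{base covering} if every element of~$E$ lies in~$B_i$ for at least one~$i$,
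    \item a \emph{base packing} if every element of~$E$ lies in~$B_i$ for at most one~$i$, and
    \item a \emph{base partitioning} if every element of~$E$ lies in~$B_i$ for exactly one~$i$.
\end{itemize}
A matroid is \emph{finitary} if it has no infinite circuit, and \emph{cofinitary} if it has no infinite cocircuit.

\begin{thm}[\cite{EGJKP}*{Theorem~1.2}]\label{thm:main}
    Suppose that every member of~$\mathcal{M}$ is finitary or cofinitary.
    Then a base partitioning of~$\mathcal{M}$ exists if and only if a base packing and a base covering of~$\mathcal{M}$ both exist.
\end{thm}

The statement about spanning trees is the case in which~$\mathcal{M}$ consists of~$\lambda$ copies of the finite cycle matroid of the graph.

We are aware of two earlier proofs.
The original one develops a theory of tight sets from augmenting paths, reduces the problem to three matroids, solves it for countable~$E$ by a recursion, and ends with an induction on~$|E|$.
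Jo\'o~\cite{Joo} later found a much shorter proof, which gives a more general result.
He transforms the packing into a partitioning by a transfinite sequence of additions, deletions and exchanges, with different rules for finitary and cofinitary matroids.
Eight conditions are maintained along the way, and limit steps are controlled by strong circuit elimination and a well-order on the finite subsets of~$E$.

The proof given here has no exchange process and no limit steps.
It consists of one explicit construction in a single matroid (Lemma~\ref{lem:completion}), followed by one application of the Knaster--Tarski theorem.
Finitary and cofinitary matroids differ only in the direction in which a well-order of~$E$ is read.

The ingredients have a history.
The fixed point argument is modelled on the classical proof of the Cantor--Bernstein theorem from the Knaster--Tarski theorem~\cite{Tarski}.
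Fleiner~\cite{Fleiner} combined such fixed points with the monotonicity of the greedy algorithm to extend the stable marriage theorem to matroids.
His framework includes the theorem of Kundu and Lawler~\cite{KL} on finite matroids, which is the result that Jo\'o generalised, and our method is an adaptation of Fleiner's.
The greedy algorithm for finitary and cofinitary matroids was studied by Klee~\cite{Klee}.
The rule of discarding the largest element of a circuit is used in both~\cite{trees} and~\cite{Joo}, and the proof of~\cite{trees}*{Theorem~3.1} already plays it off against the smallest tree edge in a bond.
Our contribution is the observation that this rule can be applied all at once, to either kind of matroid, and that a fixed point then replaces the rest of the earlier proofs.

\subsection{Open questions}
The hypothesis on the matroids enters our proof only through Lemma~\ref{lem:completion}.
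Under the Continuum Hypothesis, Theorem~\ref{thm:main} does not extend to all matroids~\cite{EGJKP}*{Theorem~1.5}, and hence neither does that lemma.
It is asked in~\cite{EGJKP} whether the theorem extends to \emph{tame} matroids, those in which no circuit shares infinitely many elements with a cocircuit.
This would follow from a positive answer to the next question, which we leave open.

\begin{quest}
    Does the conclusion of Lemma~\ref{lem:completion} hold for every tame matroid?
\end{quest}

\subsection{Structure of this paper}
Section~\ref{sec:matroids} lists the basic facts on matroids that we use.
Two lemmas are proved in Section~\ref{sec:lemmas}, and Theorem~\ref{thm:main} is derived from them in Section~\ref{sec:proof}.
In Section~\ref{sec:general}, which is not needed for the main result, we point out that the argument also proves Jo\'o's generalisation.

\subsection{Sketch of the proof}
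Fix a base packing ${(P_i \colon i \in K)}$ and a partition of~$E$ into sets~$R_i$, with~$R_i$ independent in~$M_i$.
We look for a set ${X \subseteq E}$ whose elements will be handed out according to the~$R_i$, while all other elements are handed out according to the~$P_i$.
Given a candidate~$X$, each matroid~$M_i$ takes ${R_i \cap X}$ and completes it to a base using elements of~$P_i$.
We are done if the elements not used in any completion are precisely those of~$X$.
If the completions are chosen greedily, then enlarging~$X$ can only shrink them.
So the set of unused elements is an increasing function of~$X$, and such a function has a fixed point.

\section{Infinite Matroids}\label{sec:matroids}

We work in ZFC, with matroids as axiomatised by Bruhn, Diestel, Kriesell, Pendavingh and Wollan~\cite{BDKPW}.
Thus a \emph{matroid}~$M$ on~$E$ is given by a non-empty collection of \emph{independent} subsets of~$E$, closed under taking subsets, such that the following hold, where a \emph{base} is a maximal independent set.
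\begin{itemize}
    \item If~$B$ is a base and the independent set~$I$ is not, then ${I \cup \{x\}}$ is independent for some ${x \in B \setminus I}$.
    \item Each independent subset of a set ${X \subseteq E}$ lies in a maximal independent subset of~$X$.
\end{itemize}
The remaining subsets of~$E$ are \emph{dependent}, and the minimal ones among them are the \emph{circuits}.
The complements of the bases of~$M$ are the bases of a matroid~$M^*$, the \emph{dual} of~$M$, whose circuits are the \emph{cocircuits} of~$M$.
Apart from the existence of the dual, we quote only the following two standard facts, both proved in~\cite{BDKPW}*{Section~3}.

\begin{fact}\label{fact:circuit}
    A set that contains no circuit is independent.
\end{fact}

\begin{fact}\label{fact:orthogonal}
    If~$C$ is a circuit and~$D$ is a cocircuit, then ${|C \cap D| \neq 1}$.
\end{fact}

By Fact~\ref{fact:circuit}, a set contains no circuit exactly when it is a subset of a base.
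Applying this in~$M^*$ to the complement, a set meets every cocircuit exactly when it is a superset of a base.
Since no base properly contains another, we obtain the following.

\begin{fact}\label{fact:base}
    A set is a base if and only if it contains no circuit and meets every cocircuit.
\end{fact}

\section{Preparatory Lemmas}\label{sec:lemmas}

\subsection{Monotone completions}
Every independent set can be completed to a base using elements of a prescribed base.
The first lemma says that this can be done coherently for all independent sets.

\begin{lemma}\label{lem:completion}
    Let~$P$ be a base of a finitary or cofinitary matroid~$M$ on~$E$.
    Then one can assign to each independent set~$I$ a set ${g(I) \subseteq P}$ in such a way that
    \begin{enumerate}[label=\textup{(\arabic*)}]
        \item\label{item:base} ${I \cup g(I)}$ is a base of~$M$, and
        \item\label{item:monotone} ${g(I) \supseteq g(J)}$ whenever ${I \subseteq J}$.
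    \end{enumerate}
\end{lemma}

\begin{proof}
    Let~$\leq$ be a well-order of~$E$ if~$M$ is finitary, and the reverse of a well-order otherwise.
    Then
    \begin{equation}\tag{$*$}\label{eq:order}
        \begin{gathered}
            \text{every non-empty subset of a circuit has a largest element, and}\\
            \text{every non-empty subset of a cocircuit has a smallest element.}
        \end{gathered}
    \end{equation}
    Indeed, in either case one of these assertions concerns only finite sets, and the other holds for all non-empty subsets of~$E$.

    For ${e \in P}$ write ${P_{\leq e} := \{p \in P \colon p \leq e\}}$, and define
    \[
        g(I) := \{ e \in P \colon \text{no circuit~$C$ satisfies } e \in C \subseteq I \cup P_{\leq e} \}.
    \]
    Property~\ref{item:monotone} is immediate.
    For~\ref{item:base} we check the two conditions of Fact~\ref{fact:base}.

    Suppose that ${I \cup g(I)}$ contains a circuit~$C$.
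    As~$I$ is independent, ${C \setminus I}$ is non-empty, so by~\eqref{eq:order} it has a largest element~$e$.
    Since ${C \setminus I \subseteq g(I) \subseteq P}$, we have both ${e \in g(I)}$ and ${e \in C \subseteq I \cup P_{\leq e}}$.
    This contradicts the definition of~$g(I)$.

    Suppose that ${I \cup g(I)}$ is disjoint from a cocircuit~$D$.
    As~$P$ is a base, ${D \cap P}$ is non-empty, so by~\eqref{eq:order} it has a smallest element~$e$.
    Since ${e \in P \setminus g(I)}$, some circuit~$C$ satisfies ${e \in C \subseteq I \cup P_{\leq e}}$.
    But~$D$ avoids~$I$ and meets~$P_{\leq e}$ only in~$e$.
    Hence ${C \cap D = \{e\}}$, contradicting Fact~\ref{fact:orthogonal}.
\end{proof}

\subsection{Fixed points}
The second lemma is the Knaster--Tarski theorem for power sets, see~\cite{Tarski}.
We include its usual proof.

\begin{lemma}\label{lem:fixed}
    Let ${f \colon \mathcal{P}(E) \to \mathcal{P}(E)}$ satisfy ${f(Y) \subseteq f(Z)}$ whenever ${Y \subseteq Z}$.
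    Then ${f(X) = X}$ for some ${X \subseteq E}$.
\end{lemma}

\begin{proof}
    Let~$X$ be the union of all sets ${Y \subseteq E}$ with ${Y \subseteq f(Y)}$.
    Each such~$Y$ satisfies ${Y \subseteq f(Y) \subseteq f(X)}$, so ${X \subseteq f(X)}$.
    It follows that ${f(X) \subseteq f(f(X))}$.
    Thus~$f(X)$ is one of the sets~$Y$, and so ${f(X) \subseteq X}$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    A base partitioning is itself a base packing and a base covering.
    Conversely, suppose that~$\mathcal{M}$ has a base packing ${(P_i \colon i \in K)}$ and a base covering.
    By keeping each element in just one member of the covering, we obtain a partition ${(R_i \colon i \in K)}$ of~$E$ in which~$R_i$ is independent in~$M_i$.
    (Parts of a partition may be empty.)

    For each ${i \in K}$, let~$g_i$ be the map that Lemma~\ref{lem:completion} provides for~$M_i$ and~$P_i$.
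    For ${X \subseteq E}$ put
    \[
        f(X) := E \setminus \bigcup_{i \in K} g_i(R_i \cap X).
    \]
    Each~$g_i$ reverses inclusion, so~$f$ preserves inclusion.
    By Lemma~\ref{lem:fixed} we may fix a set~$X$ with ${f(X) = X}$.
    Let
    \[
        B_i := (R_i \cap X) \cup g_i(R_i \cap X),
    \]
    which is a base of~$M_i$ by Lemma~\ref{lem:completion}\ref{item:base}.
    The sets ${R_i \cap X}$ partition~$X$.
    The sets ${g_i(R_i \cap X) \subseteq P_i}$ are pairwise disjoint because the~$P_i$ are, and their union is ${E \setminus f(X) = E \setminus X}$.
    Therefore ${(B_i \colon i \in K)}$ is a base partitioning of~$\mathcal{M}$.
\end{proof}

\section{A more general result}\label{sec:general}

Jo\'o's proof allows a slightly larger class of matroids, and it does not require the packing and the covering to consist of bases.
The same is true of ours.
The following is~\cite{Joo}*{Proposition~4.1}, with its two conditions on spans expressed by circuits and cocircuits.

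\begin{thm}[Jo\'o]\label{thm:general}
    For ${i \in K}$, let~$M_i$ be a matroid on~$E$ that is the direct sum of a finitary and a cofinitary matroid, and let ${P_i, R_i \subseteq E}$.
    Suppose that the~$P_i$ are pairwise disjoint and that the~$R_i$ cover~$E$.
    Then~$E$ has a partition into sets ${B_i \subseteq P_i \cup R_i}$ such that, for each ${i \in K}$,
    \begin{itemize}
        \item every circuit of~$M_i$ contained in~$B_i$ is contained in~$R_i$, and
        \item every cocircuit of~$M_i$ disjoint from~$B_i$ is disjoint from~$P_i$.
    \end{itemize}
\end{thm}

\begin{proof}
    Order each of the two summands of~$M_i$ as in the proof of Lemma~\ref{lem:completion}, and put one summand before the other.
    The circuits and cocircuits of a direct sum are those of its summands, so this order satisfies~\eqref{eq:order}.
    Define ${g_i(I) \subseteq P_i}$ by the same formula as before, now for every ${I \subseteq E}$.
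    The map~$g_i$ still reverses inclusion.
    In the last two paragraphs of the proof of Lemma~\ref{lem:completion}, the assumptions on~$I$ and~$P$ served only to ensure that ${C \setminus I}$ and ${D \cap P}$ are non-empty.
    Those paragraphs therefore show that every circuit contained in ${I \cup g_i(I)}$ is contained in~$I$, and that every cocircuit disjoint from ${I \cup g_i(I)}$ is disjoint from~$P_i$.

    Shrinking the~$R_i$ only strengthens the conclusion, so we may assume that they partition~$E$.
    Define~$f$, $X$ and the~$B_i$ as in Section~\ref{sec:proof}.
    As shown there, the~$B_i$ partition~$E$, and clearly ${B_i \subseteq P_i \cup R_i}$.
    The two remaining properties follow from the previous paragraph with ${I = R_i \cap X}$.
\end{proof}

\begin{bibdiv}
\begin{biblist}

\bib{BDKPW}{article}{
    author={Bruhn, H.},
    author={Diestel, R.},
    author={Kriesell, M.},
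    author={Pendavingh, R.},
    author={Wollan, P.},
    title={Axioms for infinite matroids},
    journal={Adv. Math.},
    volume={239},
    date={2013},
    pages={18--46},
}

\bib{trees}{article}{
    author={Erde, J.},
    author={Gollin, J. P.},
    author={Jo\'{o}, A.},
    author={Knappe, P.},
    author={Pitz, M.},
    title={A Cantor-Bernstein-type theorem for spanning trees in infinite graphs},
    date={2019},
    note={arXiv:1907.09338},
}

\bib{EGJKP}{article}{
    author={Erde, J.},
    author={Gollin, J. P.},
    author={Jo\'{o}, A.},
    author={Knappe, P.},
    author={Pitz, M.},
    title={Base partition for mixed families of finitary and cofinitary matroids},
    date={2019},
    note={arXiv:1910.05601},
}

\bib{Fleiner}{article}{
    author={Fleiner, T.},
    title={A fixed-point approach to stable matchings and some applications},
    journal={Math. Oper. Res.},
    volume={28},
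    date={2003},
    pages={103--126},
}

\bib{Joo}{article}{
    author={Jo\'{o}, A.},
    title={A Cantor-Bernstein theorem for infinite matroids},
    date={2020},
    note={arXiv:2009.08439},
}

\bib{Klee}{incollection}{
    author={Klee, V.},
    title={The greedy algorithm for finitary and cofinitary matroids},
    booktitle={Combinatorics},
    series={Proc. Sympos. Pure Math.},
    volume={19},
    publisher={Amer. Math. Soc.},
    date={1971},
    pages={137--152},
}

\bib{KL}{article}{
    author={Kundu, S.},
    author={Lawler, E. L.},
    title={A matroid generalization of a theorem of Mendelsohn and Dulmage},
    journal={Discrete Math.},
    volume={4},
    date={1973},
    pages={159--163},
}

\bib{Tarski}{article}{
    author={Tarski, A.},
    title={A lattice-theoretical fixpoint theorem and its applications},
    journal={Pacific J. Math.},
    volume={5},
    date={1955},
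    pages={285--309},
}

\end{biblist}
\end{bibdiv}

\end{document}
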